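\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,a4wide,parskip,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Sn}{\mathsf S}
\newcommand{\dmu}{\,\mathrm d\mu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Trimming for exponentially mixing systems]
{The trimming threshold for Birkhoff sums of exponentially mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For independent variables with a regularly varying tail of index in $(-1,0)$, a strong law holds once the $b_n$ largest summands are deleted, provided $b_n/\log\log n\to\infty$. We study how much of this survives under exponential mixing. For Lipschitz maps and slowly recurrent singularities, exponential decay of two-point correlations gives the strong law as soon as $b_n$ outgrows some power $(\log\log n)^A$. For partially hyperbolic $C^2$ diffeomorphisms one can take $A=1$. In general no fixed power suffices: for every $A$ we construct a $C^1$ expanding circle map which preserves Lebesgue measure, is exponentially mixing of all orders, and violates the strong law with $b_n=\lceil(\log\log n)^A\rceil$. This answers a question left open by Auer and Liu. We also obtain mean convergence without a spectral gap and without $\psi$-mixing.
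\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $T$ be an ergodic measure preserving transformation of a probability space $(X,\mu)$, and let $\chi\ge0$ be an observable with $\int\chi\dmu=\infty$. By a theorem of Aaronson \cite{Aa}, the Birkhoff sums $\Sn_n\chi\coloneqq\sum_{j<n}\chi\circ T^j$ are not almost surely (a.s.) asymptotic to any sequence of constants. To recover an ergodic theorem one deletes the largest summands. Write $\chi_{n,1}\ge\dots\ge\chi_{n,n}$ for the ordered values of $\chi,\dots,\chi\circ T^{n-1}$ and put
\[
\Sn_n^b\chi\coloneqq\sum_{i>b}\chi_{n,i}.
\]
A \emph{trimmed strong law} holds for $(b_n)$ if there are constants $d_n$ with
\begin{equation}\label{eq:slln}
\lim_{n\to\infty}\frac{\Sn_n^{b_n}\chi}{d_n}=1\quad\text{a.s.}
\end{equation}
Some sequence $b_n=o(n)$ always has this property. The main problem of the subject is to find out how small it can be; see Auer and Schindler \cite{AS} for both points.

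For observables which are almost integrable a bounded $b_n$ may suffice. This was shown by Mori \cite{Mo} for i.i.d.\ variables, by Diamond and Vaaler \cite{DV} for continued fractions, and by Aaronson and Nakada \cite{AN} under $\psi$-mixing. We are concerned with the heavier tails
\begin{equation}\label{eq:tail}
\mu(\chi>t)=t^{-\alpha}L(t),\qquad 0<\alpha<1,\quad L\text{ slowly varying}.
\end{equation}
Here the i.i.d.\ threshold is $\log\log n$. By work of Haeusler and Mason \cite{HM} and Haeusler \cite{Ha}, \eqref{eq:slln} holds if $b_n/\log\log n\to\infty$ and fails if $b_n\sim c\log\log n$.

Kesseb\"ohmer and Schindler \cite{KS1,KS2} reached the same threshold for transfer operators with a spectral gap on a Banach algebra in which the indicators $\one_{\{\chi>t\}}$ are bounded. In \cite{KS3}, the starting point of this paper, they added a $\psi$-mixing condition and proved mean convergence. These hypotheses suit interval maps and subshifts, but they are typically unavailable for smooth hyperbolic systems.

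Auer and Liu \cite{AL} therefore replaced the spectral gap by decay of correlations. They treat $C^\kappa$ maps, $\kappa\ge1$, with a continuous invariant density, and observables with a power singularity at a slowly recurrent point. Assuming exponential mixing of all orders, they prove \eqref{eq:slln} for non-decreasing $(b_n)$ with $b_n/(\log n)^\epsilon\to\infty$ for some $\epsilon>0$. They leave open whether the i.i.d.\ threshold can be attained, and point out that the necessary Bernstein inequalities need not follow from mixing.

We show that two-point mixing alone brings the threshold down to a power of $\log\log n$ (Theorem \ref{thm:A}), and that partial hyperbolicity brings it down to $\log\log n$ (Theorem \ref{thm:B}). In the class of \cite{AL}, however, the required power can be arbitrarily large (Theorem \ref{thm:C}).

Several ideas in the proofs have a history. Decoupling along Cantor sets of times was used by Merlev\`ede, Peligrad and Rio \cite{MPR} for strongly mixing sequences. Lemma \ref{lem:ramsey} is a one-dimensional relative of the metric Ramsey theorem of \cite{BLMN}. Averaging a rare event along expanding directions is familiar from Poisson limit theorems, see \cite{Do,Zw}. The counterexample uses linear relations to hide dependence, in the spirit of Ledrappier \cite{Le} and of Bradley and Pruss \cite{BP}, and passes from $g$-measures to $C^1$ maps as in Quas \cite{Qu}.

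\subsection{Basic setting}
Let $X$ be a compact metric space, $T\colon X\to X$ a Lipschitz map and $\mu$ an invariant Borel probability measure. We write $\|f\|\coloneqq|f|_\infty+\Lip(f)$.

\begin{Def}
The system is \emph{exponentially mixing of order $m$} if there are $C_m,\gamma_m>0$ such that for all Lipschitz functions $f_i$ and all $0\le t_1\le\dots\le t_m$
\[
\Big|\int\prod_{i=1}^m f_i\circ T^{t_i}\dmu-\prod_{i=1}^m\int f_i\dmu\Big|
\le C_m\,e^{-\gamma_m\min_i(t_{i+1}-t_i)}\prod_{i=1}^m\|f_i\|.
\]
\end{Def}
On a manifold, mollification shows that H\"older norms and $C^\kappa$ norms lead to the same notion.

\begin{Def}[Property $\mathfrak E$]
We say that $(X,T,\mu,\chi)$, with $\chi\colon X\to[0,\infty]$, has Property $\mathfrak E$ if the following hold.
\begin{itemize}
\item The system is exponentially mixing of order two.
\item The function $1/(1+\chi)$ is H\"older continuous and \eqref{eq:tail} holds.
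\item (Slow recurrence) For every $p>0$ and all large $t$,
\[
\mu(\chi>t,\ \chi\circ T^j>t)\le(\log t)^{-p}\mu(\chi>t)\qquad\text{for }1\le j\le p\log t.
\]
\end{itemize}
\end{Def}
The measure may be singular, and the set $\{\chi=\infty\}$ need not be a point. For a power singularity as in \cite{AL}, the last condition follows from slow recurrence of the pole in their sense.

\begin{Def}[Property $\mathfrak P$]
We say that $(X,T,\mu,\chi)$ has Property $\mathfrak P$ if it has Property $\mathfrak E$ and the following hold.
\begin{itemize}
\item $T$ is a $C^2$ diffeomorphism of a closed manifold with an invariant splitting $E^u\oplus E^{cs}$, where $E^u\ne0$ is uniformly expanded and dominates $E^{cs}$.
\item The conditional measures of $\mu$ on the leaves tangent to $E^u$ are absolutely continuous. This holds if $\mu$ is absolutely continuous.
\item $\chi\le C\dist(\cdot,y)^{-C}$ for some $y\in X$ and $C>0$.
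\end{itemize}
\end{Def}

\subsection{Main results}
Throughout, $(b_n)$ is a sequence of natural numbers with $b_n\to\infty$ and $b_n=o(n)$. It need not be monotone. We set
\[
a(x)\coloneqq\inf\{t\ge0\colon\mu(\chi>t)\le1/x\},\qquad
d_n\coloneqq\frac{\alpha}{1-\alpha}\,b_n\,a(n/b_n).
\]
This is the norming sequence of the i.i.d.\ case.

\begin{thm}\label{thm:A}
There is $A<\infty$, depending only on $\gamma_2$ and $\Lip(T)$, such that Property $\mathfrak E$ implies \eqref{eq:slln} whenever $b_n/(\log\log n)^A\to\infty$.
\end{thm}

\begin{thm}\label{thm:B}
Property $\mathfrak P$ implies \eqref{eq:slln} whenever $b_n/\log\log n\to\infty$.
\end{thm}

\begin{Ex}
Theorem \ref{thm:B} covers volume preserving Anosov diffeomorphisms, time-one maps of contact Anosov flows, and exponentially mixing partially hyperbolic automorphisms of nilmanifolds and translations of compact homogeneous spaces. One may take $\chi=\dist(\cdot,y)^{-\dim X/\alpha}$ with any slowly recurrent $y$. Almost every $y$ is slowly recurrent by \cite[Lemma 4.14]{DFL}.
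\end{Ex}

The next theorem shows that Theorem \ref{thm:A} is best possible up to the way in which $A$ depends on the system, even under mixing of all orders.

\begin{thm}\label{thm:C}
For every $A\ge1$ there are a $C^1$ expanding map $T$ of the circle and a point $y$ with the following properties. The map preserves Lebesgue measure $\mu$ and is exponentially mixing of all orders, and $\inf_{j\ge1}\dist(T^jy,y)>0$. For every $\alpha\in(0,1)$ the observable $\chi=\dist(\cdot,y)^{-1/\alpha}$ has Property $\mathfrak E$, but for $b_n=\lceil(\log\log n)^A\rceil$
\[
\limsup_{n\to\infty}\frac{\Sn_n^{b_n}\chi}{d_n}=\infty\quad\text{a.s.}
\]
\end{thm}

As a by-product of the method we obtain a counterpart of the mean ergodic theorem of \cite{KS3}.

\begin{thm}\label{thm:D}
Assume Property $\mathfrak E$. Suppose there is $c>0$ such that $\{\chi>t\}\cap T^{-j}\{\chi>t\}=\emptyset$ for all large $t$ and $1\le j\le c\log t$. Then $\Sn_n^{b_n}\chi/d_n\to1$ in $\mathcal L^p$ for every $p<\infty$ and every $(b_n)$.
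\end{thm}

\begin{Rem}
For a negative power of $\dist(\cdot,y)$, the extra hypothesis holds if $\dist(T^jy,y)\ge e^{-Cj}$ for some $C$ and all $j\ge1$. Some restriction on returns is needed, by the doubling map example in \cite{KS3}. Theorem \ref{thm:D} applies to the map of Theorem \ref{thm:C}, so no other norming sequence restores the strong law there.
\end{Rem}

\begin{Rem}
After a bounded change of $\chi$ at the antipode of $y$, Theorem \ref{thm:C} lies within the hypotheses of \cite{AL} with $\kappa=1$. We do not know whether such an example exists among volume preserving $C^2$ diffeomorphisms. By Theorem \ref{thm:B} it cannot be partially hyperbolic.
\end{Rem}

\section{Proofs of main theorems}
Section \ref{sec:red} reduces the strong law to a deviation estimate. The four theorems are then proved in the order stated. The letters $c,C$ denote positive constants which may change from line to line. For Karamata's theorem and Potter's bounds we refer to \cite{BGT}.

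\subsection{Reduction to a deviation estimate}\label{sec:red}
Assume Property $\mathfrak E$. Put $\gamma\coloneqq\gamma_2$ and choose $\Lambda\ge0$ with $\Lip(T)\le e^\Lambda$. Given $t$, a \emph{visit} is a time $j$ with $\chi\circ T^j>t$, and $N_n(t)$ is the number of visits in $[0,n)$.

Fix $\epsilon\in(0,1/2)$. By H\"older continuity, the distance between $\{\chi\le t\}$ and $\{\chi>(1+\epsilon)t\}$ is at least a fixed negative power of $t$ for large $t$. Hence there are Lipschitz functions $w=w_t$ with
\[
\one_{\{\chi>(1+\epsilon)t\}}\le w\le\one_{\{\chi>t\}}
\]
whose norms grow polynomially in $t$. We always write
\[
s\coloneqq\int w\dmu,\qquad\sigma\coloneqq\log(1/s).
\]
By \eqref{eq:tail}, $\sigma\sim\alpha\log t$. So there is $D$ such that, for every $p$ and all large $t$,
\begin{equation}\label{eq:basic}
\|w\|\le s^{-D},\qquad\mu(\chi>t)\le2s,\qquad
\sum_{1\le j\le p\sigma}\mu(\chi>t,\ \chi\circ T^j>t)\le s\sigma^{-p}.
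\end{equation}
The covariance of $w$ and $w\circ T^j$ is at most $C_2s^{-2D}e^{-\gamma j}$. Using this for $j>p\sigma$, with $p$ large, we get for large $t$ and all $n$
\begin{equation}\label{eq:var}
\Var(\Sn_nw)\le2ns.
\end{equation}

\begin{lemma}\label{lem:red}
Let $A\ge1$. Suppose that for every $\epsilon$ there is $\kappa\ge1$ such that, for all large $t$ and with $k\coloneqq\kappa(\log\sigma)^A$,
\begin{equation}\label{eq:dev}
\mu\big(|\Sn_nw-ns|>\epsilon ns\big)\le\sigma^{-10}\qquad\text{whenever }k\le ns\le3k.
\end{equation}
Then \eqref{eq:slln} holds whenever $b_n/(\log\log n)^A\to\infty$.
\end{lemma}

\begin{proof}
Let $t$ and $n$ be large with $ns\ge\kappa(\log\log n)^A$. We claim that the probability in \eqref{eq:dev} is $O((\log n)^{-3})$. If $ns\ge(\log n)^3$, this follows from \eqref{eq:var}. Otherwise $\frac12\log n\le\sigma\le\log n$. We then cut $[0,n)$ into at most $(\log n)^3$ intervals with lengths in $[k/s,3k/s]$ and apply \eqref{eq:dev} to each.

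Now restrict $n$ to the numbers $\lfloor(1+\epsilon)^j\rfloor$ and $t$ to the powers of $1+\epsilon$. For the $j$th value of $n$ only $O(j)$ values of $t$ satisfy $ns\ge1$. Since $\sum_jj\cdot j^{-3}<\infty$, the Borel--Cantelli lemma applies. As $N_n(t)$ is monotone in both variables, there is a constant $t_0$ such that, a.s.\ for all large $n$,
\[
N_n(t)=(1+O(\epsilon))\,n\mu(\chi>t)\qquad\text{for all }t\ge t_0\text{ with }n\mu(\chi>t)\ge b_n/2.
\]
Take $t=(1\pm C\epsilon)a(n/i)$, with $C=C(\alpha)$ large and $\epsilon$ small. By regular variation there is $\delta>0$ such that
\[
\chi_{n,i}=(1+O(\epsilon))\,a(n/i)\qquad\text{for }b_n<i\le\delta n.
\]
The terms with $i>\delta n$ therefore contribute $O(n)$. The function $a$ varies regularly with index $1/\alpha>1$, so Karamata's theorem gives
\begin{equation}\label{eq:kar}
\sum_{b_n<i\le\delta n}a(n/i)\sim d_n,\qquad n=o(d_n).
\end{equation}
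Letting $\epsilon\to0$ along a sequence proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Two-point mixing decouples two groups of times when their distance is a large multiple of their diameters. We iterate this observation. Fix an integer $K\ge\max\{2,16(\Lambda+1)/\gamma\}$. Call a finite set $S\subset\Z$ \emph{sparse} if it is a single point, or a disjoint union of sparse sets $S_1,S_2$ with
\[
\dist(S_1,S_2)\ge K\max\{\diam S_1,\diam S_2\}.
\]
Non-empty subsets of sparse sets are sparse.

\begin{lemma}\label{lem:dec}
Let $\ell$ be large and let $f\colon X\to[0,1]$ satisfy $\|f\|\le e^{\gamma\ell/8}$. If $S\subset\N_0$ is sparse and its points are at least $\ell$ apart, then
\[
\int\prod_{j\in S}f\circ T^j\dmu\le\Big(\int f\dmu\Big)^{|S|}+(|S|-1)e^{-\gamma\ell/2}.
\]
\end{lemma}

\begin{proof}
Write $S=S_1\cup S_2$ as in the definition and let $g\coloneqq\dist(S_1,S_2)\ge\ell$. The functions $F_i\coloneqq\prod_{j\in S_i}f\circ T^{j-\min S_i}$ satisfy
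\[
\|F_i\|\le|S_i|\,e^{\Lambda\diam S_i}\|f\|\le e^{(\Lambda+1)g/K+\gamma g/8}\le e^{3\gamma g/16}.
\]
So the integral differs from $\int F_1\dmu\int F_2\dmu$ by at most $C_2e^{-5\gamma g/8}\le e^{-\gamma\ell/2}$. All the integrals lie in $[0,1]$, and the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:ramsey}
There is $\beta=\beta(K)\in(0,1]$ such that every finite non-empty $S\subset\Z$ has a sparse subset with at least $|S|^\beta$ points.
\end{lemma}

\begin{proof}
We use induction on $n=|S|$, the case $n=1$ being trivial. Put $\delta\coloneqq1/(16K+2)$. Let $I=[z,z+\rho]$, $\rho\ge0$, be a shortest interval containing $\lceil\delta n\rceil$ points of $S$. If $\rho>0$, every half-open interval of length $\rho$ contains fewer than $\delta n$ points. Hence at least $n/2$ points are at distance greater than $4K\rho$ from $z$. This is also true if $\rho=0$. Call these points far.

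Fix an integer $r$ with $2^r\ge16K$. Each annulus $\{2^j\le|\cdot-z|<2^{j+1}\}$ consists of $4K$ intervals of length $2^j/(2K)$. Let $P_j$ be the set of far points in one of these intervals containing most of them. For some residue class of $j$ modulo $r$ we have $\sum_j|P_j|\ge n/(8Kr)$.

Apply the induction hypothesis to $S\cap I$ and to the non-empty $P_j$ in this class. Join the resulting sparse sets in order of increasing $j$. If $P_j\neq\emptyset$, then $\rho<2^j/(2K)$, so all earlier points lie in
\[
[z-2^j/(8K),\ z+2^j/(2K)].
\]
Their distance from $P_j$ is at least $\frac34 2^j$, and both diameters are at most $\frac58 2^j/K$. So the union stays sparse. By subadditivity of $x\mapsto x^\beta$ it has at least $(\delta n)^\beta+(n/(8Kr))^\beta$ points. This is at least $n^\beta$ if $\beta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $R\coloneqq4K$, $\theta\coloneqq1/(4\log_2R)$ and $A\coloneqq2/(\theta\beta)$. We verify \eqref{eq:dev} with $\kappa=1$. Let $t$ be large and $k\le ns\le3k$. The function $w'\coloneqq w_{t/(1+\epsilon)}$ satisfies $w'\ge\one_{\{\chi>t\}}$, $\int w'\dmu\le3s$ and $\|w'\|\le s^{-D}$.

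Choose $h$ with $M\coloneqq R^h\in[k,Rk)$. Cut $[0,n)$ into $M$ blocks of length $n'\coloneqq\lfloor n/M\rfloor$ and a remainder shorter than $M$. Then $1/(2R)\le n's\le3$. The remainder contains a visit with probability at most $2Ms\le\sigma^{-11}$.

\emph{Step 1: visits are far apart.}
Let $\ell\coloneqq\lceil s^{-1/2}\rceil$. Mixing applied to $w'$ gives $\mu(\chi>t,\ \chi\circ T^j>t)\le10s^2$ for $j>p\sigma$, if $p\geq12$ is large. By \eqref{eq:basic}, two visits in $[0,n)$ are less than $\ell$ apart with probability at most $n(s\sigma^{-p}+10\ell s^2)\le\sigma^{-11}$.

\emph{Step 2: no block is crowded.}
Let $J\coloneqq\lceil k^\theta\rceil$ and $m\coloneqq\lceil J^\beta\rceil\ge(\log\sigma)^2$. If a block contains $J$ visits which are at least $\ell$ apart, then by Lemma \ref{lem:ramsey} it contains a sparse set of $m$ such visits. By Lemma \ref{lem:dec}, applied to $w'$, this happens for some block with probability at most
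\[
M\binom{n'}{m}\big((3s)^m+me^{-\gamma\ell/2}\big)\le M\Big(\frac{9^m}{m!}+mn^me^{-\gamma\ell/2}\Big)\le\sigma^{-11}.
\]
Put $g\coloneqq\min\{\Sn_{n'}w/J,1\}$. Outside a set of measure $3\sigma^{-11}$ we now have
\[
\Sn_nw=J\sum_{i<M}g\circ T^{in'}.
\]
By \eqref{eq:var}, $\int(\Sn_{n'}w)^2\dmu\le15$. Hence $0\le n's-J\int g\dmu\le15/J$, and
\[
\Big|JM\int g\dmu-ns\Big|\le\epsilon k/2.
\]

\emph{Step 3: averaging over Cantor sets.}
The set $\mathcal C\coloneqq\{\sum_{j<h}e_jR^j\colon e_j\in\{0,R/2\}\}$ is sparse. It has $2^h\ge k^{4\theta}$ points, which are at least $2K$ apart. Its translates by the numbers $\sum_{j<h}e_jR^j$ with $0\le e_j<R/2$ partition $[0,M)$.

Let $0<u\le1$. The functions $e^{u(g-1)}$ and $e^{-ug}$ take values in $[0,1]$ and have norm at most $1+n'e^{\Lambda n'}s^{-D}\le e^{(\Lambda+1)n'}$. So Lemma \ref{lem:dec} applies to them, with $S=n'\mathcal C$ and separation $2Kn'$. Write $\bar g\coloneqq g-\int g\dmu$. Hoeffding's inequality $\int e^{\pm u\bar g}\dmu\le e^{u^2/8}$ gives
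\[
\int\exp\Big(\pm u\sum_{i\in\mathcal C}\bar g\circ T^{in'}\Big)\dmu
\le e^{2^hu^2/8}+e^{2^h}2^he^{-\gamma Kn'}\le2e^{2^hu^2/8}.
\]
Let $Y\coloneqq M^{-1}\sum_{i<M}\bar g\circ T^{in'}$. Then $2^hY$ is the average of the sums over the translates of $\mathcal C$. By convexity, $\int e^{\pm u2^hY}\dmu$ obeys the same bound. With $\eta\coloneqq\epsilon k/(2MJ)\ge\epsilon/(2RJ)$ and $u=4\eta$ we obtain
\[
\mu(|Y|>\eta)\le4\exp(-2^{h+1}\eta^2)\le4\exp(-c\,\epsilon^2k^{2\theta})\le\sigma^{-11}.
\]
Since $JM\eta=\epsilon k/2$, this proves \eqref{eq:dev}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We use the following standard description of the unstable foliation, see \cite{PSW}, \cite{PS} and \cite[Chapter 11]{BDV}. There are closed Euclidean balls $\mathbb D,\Theta$ and a homeomorphism $\pi$ from $\mathbb D\times\Theta$ onto a neighbourhood $P$ of $y=\pi(0,0)$ such that $\pi$ and $\pi^{-1}$ are H\"older. The maps $\pi(\cdot,\vartheta)$ are uniformly bi-Lipschitz and parametrize pieces of unstable leaves, called plaques, as graphs in a smooth chart. The map $T^{-j}$ shrinks every plaque to diameter at most $C\lambda^j$, where $\lambda<1$. Finally,
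\[
\mu|_P=\pi_*\big(\rho(v,\vartheta)\,\mathrm dv\,\mathrm d\nu(\vartheta)\big)
\]
for a finite measure $\nu$ and a positive H\"older function $\rho$. Indeed, the logarithm of the ratio of the conditional densities at two points $x,x'$ of a plaque is $\sum_{j\ge1}\log(J^u(T^{-j}x')/J^u(T^{-j}x))$, where $J^u$ is the unstable Jacobian. The terms decay exponentially and their H\"older constants grow at most exponentially, so the sum is H\"older.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We verify \eqref{eq:dev} with $A=1$ and $\kappa=44/\epsilon^2$. Let $t$ be large and $k\le ns\le3k$. Note that $e^{Ck}$ is a fixed power of $\sigma$.

\emph{Step 1: spreading $w$ along the plaques.}
Let $\varphi$ be a smooth probability density supported in the interior of $\mathbb D$. Put $q\coloneqq0$ outside $P$ and
\[
q(\pi(v,\vartheta))\coloneqq\frac{\varphi(v)}{\rho(v,\vartheta)}\int_{\mathbb D}w(\pi(v',\vartheta))\rho(v',\vartheta)\,\mathrm dv'.
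\]
The measures $q\mu$ and $w\mu$ have the same projection to $\Theta$, so $\int q\dmu=s$. The function $w$ vanishes outside a ball around $y$ of radius $Ct^{-1/C}$. Hence $0\le q\le s^c$ for a fixed $c\in(0,1)$, and the H\"older norm of $q$ is at most $s^{-C}$. The covariance of $q$ and $q\circ T^j$ is thus at most $\min\{s^{1+c},s^{-C}e^{-j/C}\}$. It follows that
\[
\Var(\Sn_iq)\le Ck\sigma s^c\le s^{c/2}\qquad\text{for }i\le n.
\]
Since $\Sn_iq$ and $is$ increase with $i$, we may compare them on an evenly spaced grid of $O(s^{-c/8})$ times. This gives
\begin{equation}\label{eq:max}
\int\max_{i\le n}|\Sn_iq-is|\dmu\le Cks^{c/8}.
\end{equation}

\emph{Step 2: the past does not distinguish $w$ from $q$.}
Let $f$ be $1$-Lipschitz on $[0,\infty)$ and let $F\coloneqq f(\sum_{j=1}^iw\circ T^{-j})$. We claim that for every $p$ and all large $t$, uniformly in $f$ and $i$,
\begin{equation}\label{eq:slide}
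\Big|\int(w-q)F\dmu\Big|\le s\sigma^{-p}.
\end{equation}
Choose $\ell=O(\sigma)$ with $\|w\|\sum_{j>\ell}\lambda^j\le s$. Define $F'$ like $F$, but omit the terms with $j\le\ell$. By \eqref{eq:basic},
\[
\int(w+q)|F-F'|\dmu\le s\sigma^{-p-1}+\ell s^{1+c}.
\]
The function $F'$ varies by $O(s)$ on each plaque. The two projections to $\Theta$ agree, so $\int(w-q)F'\dmu=O(s^2)$. This proves \eqref{eq:slide}.

\emph{Step 3: exponential moments.}
Let $u=\pm\epsilon/2$, $\zeta\coloneqq e^u-1$ and $f(x)\coloneqq\min\{e^{ux},e^{6k}\}$. By convexity, $f(x+v)\le(1+\zeta v)f(x)$ for $x\ge0$ and $v\in[0,1]$. Put $Z_i\coloneqq(1+\zeta s)^{-i-1}f(\Sn_iw)$. Telescoping gives
\[
(1+\zeta s)^{-n}f(\Sn_nw)\le1+\zeta\sum_{i<n}\big((w-q)\circ T^i\big)Z_i+\zeta\sum_{i<n}(q\circ T^i-s)Z_i.
\]
By invariance and \eqref{eq:slide}, the integral of the first sum has modulus at most $e^{Ck}ns\sigma^{-p}$. The sequence $(Z_i)$ is a product of two monotone sequences bounded by $e^{Ck}$. Summation by parts and \eqref{eq:max} therefore bound the integral of the second sum by $e^{Ck}s^{c/8}$ in modulus. For large $p$ both bounds tend to zero. Hence
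\[
\int f(\Sn_nw)\dmu\le2e^{\zeta ns}\le2e^{(u+u^2)ns}.
\]
Markov's inequality, with both signs of $u$, gives
\[
\mu(|\Sn_nw-ns|>\epsilon ns)\le4e^{-\epsilon^2k/4}=4\sigma^{-11}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
We first construct a stationary random linear code with few degrees of freedom, whose long-range structure cannot be seen through a few short windows. We then use such codes to bias, very slightly, a sequence of independent digits. The auxiliary notation of the previous sections is no longer in force.

\subsubsection*{The code}
Let $p\ge2$ be an integer, $K\coloneqq2^p$ and $\lambda\coloneqq2\log(2K^p)$. A code has three further parameters: a prime $q$, a multiple $\ell_0\ge2\lambda$ of $4$, and a height $H\ge1$. Put $\ell_h\coloneqq K^h\ell_0$ and $h_0\coloneqq\lfloor\sqrt H\rfloor$.

For $0\le h\le H$ declare each integer an \emph{$h$-cut} with probability $\lambda/\ell_h$, all independently. An \emph{$h$-cell} is an interval $[t,t')$ between consecutive $h$-cuts with $t'-t\le\ell_h$. A given integer lies in no $h$-cell with probability at most $2e^{-\lambda/2}=K^{-p}$. For $h>h_0$ call a set of integers \emph{$h$-admissible} if, for some $1\le j\le h_0$, it can be covered by $2^j$ intervals of length $2\ell_{h-j}$.

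We now define \emph{$h$-slots}, each located at an integer, and linear maps $\partial_h\colon V_{h-1}\to V_h$. Here $V_h$ is the $\F_q$-vector space with the $h$-slots as a basis. Each $0$-cell has one $0$-slot, located at its left end. For $1\le h\le h_0$ the slots stay the same and $\partial_h$ is the identity.

Let $h>h_0$. For an $h$-cell $I$ let $V(I)$ be the span of the $(h-1)$-slots in $I$. Let $\mathcal D(I)\subset V(I)$ consist of the coordinate projections of all vectors $\partial_{h-1}\cdots\partial_1v$, where $v\in V_0$ has $h$-admissible support. Put $D(I)\coloneqq\lceil\log_q|\mathcal D(I)|\rceil$. A uniformly random linear map $V(I)\to\F_q^{D(I)}$ annihilates a given non-zero vector with probability $q^{-D(I)}$. So some such map annihilates no non-zero element of $\mathcal D(I)$. Choose one by a fixed translation invariant rule, and let it define $\partial_h$ on $V(I)$. Its $D(I)$ coordinates are $h$-slots located at the left end of $I$. An $(h-1)$-slot lying in no $h$-cell is kept as an $h$-slot and is fixed by $\partial_h$.

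Finally, give the $H$-slots independent uniform values in $\F_q$, taken from i.i.d.\ lists attached to their locations. This defines a linear functional $\xi$ on $V_H$. The \emph{value} of a $0$-slot $e$ is $\xi(\partial_H\cdots\partial_1e)$. The code \emph{stopped at $h$} is obtained by giving the independent values to the $h$-slots instead.

\begin{lemma}\label{lem:code}
\begin{enumerate}[label=(\alph*)]
\item In the code stopped at $h$, the value of a $0$-slot is determined by the variables attached to integers within distance $5\ell_h$ of it.
\item Let $h_0\le h\le H$, and let the finite set $E$ be $h'$-admissible for all $h<h'\le H$. Given the cuts, stopping at $h$ does not change the joint law of the values of the $0$-slots in $E$. If $h=h_0$, these values are independent and uniform.
\item For every $\delta>0$ one can choose $p$ such that the following holds for large $H$, uniformly in $q$ and $\ell_0$. With probability at least $9/10$, the cuts are such that the values of the $0$-slots in $[0,\ell_H)$ involve at most $K^{\delta H}$ of the $H$-slots.
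\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\partial_h$ moves locations to the left by less than $\ell_h$, so $\partial_h\cdots\partial_1$ moves them by less than $2\ell_h$. Let $\rho_h$ be the range of the cuts needed to determine the slots and maps up to level $h$ at a given location. Then $\rho_0\le\ell_0$ and $\rho_h\le\ell_h+2\ell_{h-1}+\rho_{h-1}$. Hence $\rho_h\le2\ell_h$, and (a) follows.

(b) The values are uniform on a subspace. Its annihilator consists of the $v$ supported in $E$ with $\partial_H\cdots\partial_1v=0$. For $v$ supported in $E$ and $h'>h$, the construction ensures that $\partial_{h'-1}\cdots\partial_1v\ne0$ implies $\partial_{h'}\cdots\partial_1v\ne0$. So stopping at $h$ does not change the annihilator.

(c) Let $\nu_h$ be one plus the $\mathcal L^p$ norm of the number of $h$-slots in $[0,\ell_h)$. A binomial variable with mean $\lambda$ has $\mathcal L^p$ norm at most $\lambda+p$. Hence $\nu_h\le(1+\lambda+p)K^{h_0}$ for $h\le h_0$.

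Let $h>h_0$. The $h$-cuts are independent of the lower levels. By Minkowski's inequality, the kept slots contribute at most $K^{-1}\cdot K\nu_{h-1}$ to $\nu_h$.

To count the new slots, fix $1\le j\le h_0$ and cut $[0,3\ell_h)$ into $3K^j$ pieces of length $\ell_{h-j}$. Let $M_j$ be the largest number of $(h-j)$-slots in a piece. Its $\mathcal L^p$ norm is at most $(3K^j)^{1/p}\nu_{h-j}\le3\cdot2^j\nu_{h-j}$. Suppose that $v$ is supported on $2^j$ intervals of length $2\ell_{h-j}$. Then the support of $\partial_{h-j}\cdots\partial_1v$ meets at most $5\cdot2^j$ pieces. The part of this vector in $[0,3\ell_h)$ determines the corresponding element of $\mathcal D(I)$ for every $h$-cell $I$ starting in $[0,\ell_h)$. For these cells we get
\[
|\mathcal D(I)|\le\sum_{j=1}^{h_0}\big(3K^jq^{M_j}\big)^{5\cdot2^j},\qquad
D(I)\le1+\sum_{j=1}^{h_0}5\cdot2^j\big(\log_2(3K^j)+M_j\big).
\]
The last bound is independent of the $h$-cuts, and the number of these cells has $\mathcal L^p$ norm at most $\lambda+p=O(p^2)$. So, with an absolute constant $C\ge1$,
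\[
\nu_h\le Cp^3\sum_{j=1}^{h_0}4^j\nu_{h-j}.
\]
By induction $\nu_H\le(1+\lambda+p)K^{h_0}(8Cp^3)^H$. Choose $p$ with $8Cp^3\le K^{\delta/2}$. Then $3\nu_H\le K^{\delta H}/10$ for large $H$. The $H$-slots in question lie in $[-2\ell_H,\ell_H)$, and Markov's inequality finishes the proof.
\end{proof}

From now on $p$, $K$ and $\lambda$ are fixed by (c) with $\delta=1/(2A)$.

\subsubsection*{The parameters}
We use the digits $0,\dots,4$, and write $\mathtt d^r$ for the digit $\mathtt d$ repeated $r$ times. Let $c_0=c_0(\lambda)>0$ be the constant specified in the last part of the proof. Start with the word $u_0\coloneqq\mathtt3$. At stage $i\ge1$ put $\epsilon_i\coloneqq1/(i+1)$. Choose $r_i\in\N$ and a prime $q_i$ with
\[
q_i\ge(1+\epsilon_i)^{r_i}\ge i\,10^{|u_{i-1}|},\qquad\text{and set}\quad
\pi_i\coloneqq10^{-|u_{i-1}|}\Big(\frac{1+\epsilon_i}5\Big)^{r_i}\ge i\,5^{-r_i}.
\]
Next choose $n_i\ge\max\{r_i,4n_{i-1}\}$, where $n_0=1$, sufficiently large in terms of all earlier choices. Put
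\[
u_i\coloneqq u_{i-1}\mathtt1^{r_i}\mathtt0\,\mathtt2^{2n_i},\qquad B_i\coloneqq(2\log n_i)^A.
\]
Let $H_i$ be the least integer with $c_0\pi_iK^{H_i}\ge4B_i$. It tends to infinity with $n_i$.

The integers $\tau\in[n_i,2n_i]$ are the \emph{types} of stage $i$. Each type receives its own independent code, with $q=q_i$, $\ell_0=4\cdot5^\tau$ and $H=H_i$.

\subsubsection*{The digit process}
Let $\mathfrak c$ be the Cantor function of the set of numbers in $[0,1]$ with base $5$ digits in $\{0,4\}$. Put $\psi\coloneqq2\min\{\mathfrak c,1-\mathfrak c\}$, and regard it also as a function of the digits. It is continuous, vanishes at $0$ and $1$, and equals $1$ if the first digit is in $\{1,2,3\}$. In general it is determined by the digits preceding the first digit in $\{1,2,3\}$. Its purpose is to make the derivative of $T$ continuous on the circle.

Let $(z_t)_{t\in\Z}$ be independent uniform digits, and let the $U^\tau_t$ be independent and uniform on $(0,1)$. Both families are independent of each other and of the codes. The \emph{skeleton} of a digit sequence is obtained by identifying the digits $1$ and $3$. Call $t$ a \emph{site of type $\tau$} if
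\[
z_t\cdots z_{t+\tau+1}=\mathtt0\,\mathtt2^\tau\mathtt0\qquad\text{and}\qquad U_t^\tau<\psi(z_{t+\tau+2},z_{t+\tau+3},\dots).
\]
This depends on $z$ only through its skeleton.

If a site is the rightmost site of type $\tau$ in a $0$-cell of code $\tau$, it receives the value of that cell's slot. Otherwise it receives an independent uniform spare value in $\F_{q_i}$. A site with value $0$ is \emph{flagged}. The \emph{marks} of a site $t$ of stage $i$ are the positions $t-j$, $1\le j\le r_i$, with $z_{t-j},\dots,z_{t-1}\in\{1,3\}$. Different sites have disjoint sets of marks.

At every mark of a flagged site of stage $i$, redraw the digit independently: it becomes $1$ with probability $(1+\epsilon_i)/2$ and $3$ otherwise. This gives a stationary process $(x_t)$ with the same skeleton and the same sites as $(z_t)$.

Let $\omega^\tau$ collect the code variables, the $U^\tau_t$ and the spare values of type $\tau$. It is an i.i.d.\ sequence indexed by $\Z$. Write $\omega=(\omega^\tau)_\tau$. Put $\eta_t^\tau\coloneqq\epsilon_i$ if, for some $1\le j\le r_i$, the position $t+j$ is a flagged site of type $\tau$ and $x_{t+1},\dots,x_{t+j-1}\in\{1,3\}$. Put $\eta^\tau_t\coloneqq0$ otherwise. This is a function of $\omega^\tau$ and of the digits to the right of $t$. For given digits and $t$, at most one type can have $\eta^\tau_t\neq0$, and this type does not depend on $\omega$. With $e\coloneqq\one_{\{1\}}-\one_{\{3\}}$ we have
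\begin{equation}\label{eq:cond}
\mathbb P(x_t=\mathtt d\mid\omega,x_{t+1},x_{t+2},\dots)=\frac15\Big(1+e(\mathtt d)\sum_\tau\eta_t^\tau\Big)\in\Big[\frac1{10},\frac3{10}\Big].
\end{equation}

\begin{lemma}\label{lem:g}
The conditional probability of the digit $x_0$ given $x_1,x_2,\dots$ has a version $g$ which is a continuous function of $\sum_{t\ge0}x_t5^{-t-1}\in\mathbb R/\Z$, with values in $[1/10,3/10]$.
\end{lemma}

\begin{proof}
Condition first on the skeleton on $[1,\infty)$ and on $x_1,\dots,x_n$. The skeleton is independent of $\omega$, and the likelihood of the remaining information factorizes over the types. By Bayes' formula the conditional expectation of $\eta_0^\tau$ is
\[
G_n^\tau(x)\coloneqq\frac{\E\big[\eta_0^\tau\prod_{t=1}^n(1+e(x_t)\eta_t^\tau)\big]}{\E\big[\prod_{t=1}^n(1+e(x_t)\eta_t^\tau)\big]},
\]
where $\E$ integrates over $\omega^\tau$ with $x$ fixed. The integrands involve finitely many digits and finitely many comparisons of $\psi$ with uniform variables. Hence $G_n^\tau$ is continuous on the space of digit sequences.

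Each factor in the product lies in $[1/2,3/2]$. By Lemma \ref{lem:code}(a) it depends on $\omega^\tau$ only within a fixed distance $R=R(\tau)$ of $t$. Group $\omega^\tau$ into blocks of length $2R+1$. Under the law weighted by the product, the blocks form a Markov chain. Its backward transition densities are bounded below, uniformly in $x$ and $n$. Increasing $n$ does not change these transitions to the left of $n-O(R)$. By Doeblin's coupling argument, $G_n^\tau$ converges uniformly to a continuous function $G^\tau$.

At each $x$ at most one $G^\tau(x)$ is non-zero, and $0\le G^\tau\le\epsilon_i\to0$. So
\[
g\coloneqq\frac15\Big(1+e(x_0)\sum_\tau G^\tau\Big)
\]
is continuous in the digits. By martingale convergence it is a version of the conditional probability.

It remains to compare two expansions $v\,\mathtt d\,\mathtt{444}\dots$ and $v\,(\mathtt d+1)\,\mathtt{000}\dots$ of the same point, for fixed $\omega$. An occurrence of $\mathtt0\,\mathtt2^\tau\mathtt0$ inside the word $v$ is a site for both or for neither, because the tails after it represent the same number. Any other occurrence is followed by a tail on which $\psi=0$, so it is not a site. All sites and marks in $[0,\infty)$ therefore lie in $v$ and agree, and so do the two values of $g$. For $\mathtt{000}\dots$ and $\mathtt{444}\dots$ we have $g=1/5$.
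\end{proof}

\subsubsection*{The map}
Let $\mu_0$ be the law of $\sum_{t\ge0}x_t5^{-t-1}$. It is invariant under $T_0\colon u\mapsto5u\bmod1$. By \eqref{eq:cond} it has no atoms and has full support, so $\Phi(u)\coloneqq\mu_0([0,u])$ is a homeomorphism of the circle. The map $T\coloneqq\Phi\circ T_0\circ\Phi^{-1}$ preserves Lebesgue measure $\mu$. On arcs $I$ where $T_0$ is injective we have $\mu_0(T_0I)=\int_Ig^{-1}\,\mathrm d\mu_0$. Hence $T$ is $C^1$, with
\[
T'=1/(g\circ\Phi^{-1})\in[10/3,10].
\]
We identify points with their digits by means of $\Phi$, so that $T$ is the shift. A cylinder of length $n$ is an arc of length between $10^{-n}$ and $(3/10)^n$.

Let $y$ be the point whose expansion begins with every $u_i$. It is an interior point of the cylinder $[\mathtt3]$, and the digit $3$ never occurs in it again. Thus $\inf_{j\ge1}\dist(T^jy,y)>0$.

Let $B$ be the ball of small radius $\rho$ around $y$. Since $T'\le10$, the set $B\cap T^{-j}B$ is empty for $1\le j\le c|\log\rho|$. Moreover $B$ is covered by two cylinders of length $n=\lfloor\log_{10}(1/(2\rho))\rfloor$. So \eqref{eq:cond} gives
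\[
\mu(B\cap T^{-j}B)\le2(3/10)^{\min\{j,n\}}\mu(B).
\]
Altogether $\mu(B\cap T^{-j}B)\le\rho^c\mu(B)$ for all $j\ge1$, which implies slow recurrence. Property $\mathfrak E$ now follows from the next lemma.

\begin{lemma}
The map $T$ is exponentially mixing of all orders.
\end{lemma}

\begin{proof}
Fix $m\ge2$ and put $j\coloneqq\lceil\log_2m\rceil$. Constants may depend on $m$. Consider the digits in the windows $W_l\coloneqq[t_l,t_l+n)$, $1\le l\le m$. We modify the process three times.

First switch off all types $\tau>n$. This changes the windows with probability at most $mn\sum_{\tau>n}\tau5^{-\tau}\le C2^{-n}$. For a remaining type, only the values of sites in $\bigcup_l[t_l,t_l+2n)$ matter. These use $0$-slots in $E\coloneqq\bigcup_l[t_l-\ell_0,t_l+2n)$.

Next we simplify the codes. Only finitely many types have $h_0<j$. Their codes have bounded range, and we leave them alone. For any other type, $E$ is $h$-admissible whenever $h>h_0$ and $\ell_{h-j}\ge2n$. There are two cases.
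\begin{itemize}
\item If $\ell_{h-j}\ge2n$ for all $h_0<h\le H$, then by Lemma \ref{lem:code}(b) the relevant site values are independent and uniform, given $z$, the $U_t^\tau$ and the cuts. We replace them all by spare values and discard the code.
\item Otherwise we stop the code at the largest $h\le H$ with $\ell_{h-j}<2n$. Then $\ell_0\le\ell_h<2K^jn$.
\end{itemize}
By Lemma \ref{lem:code}(b) and independence of the types, these replacements do not change the joint law of the windows. By Lemma \ref{lem:code}(a), all the surviving codes have range at most $Cn$.

Finally replace $\psi$ by $0$ whenever the next $n$ digits all lie in $\{0,4\}$. This affects the windows with probability at most $Cn(2/5)^n\le C2^{-n}$.

The digits in $W_l$ are now functions of independent variables attached to integers within distance $Cn$ of $W_l$. If all gaps $t_{l+1}-t_l$ are at least $C'n$, with $C'$ large, the modified windows are independent. The joint law of the original windows is then within $C2^{-n}$, in total variation, of the product of its marginals. A Lipschitz function $f$ varies by at most $2^{-n}\|f\|$ on each cylinder of length $n$. Taking $n=\lfloor\min_l(t_{l+1}-t_l)/C'\rfloor$ proves the lemma.
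\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Fix a stage $i$ and drop the index from $r,q,\epsilon,H,B$. For a type $\tau$ of this stage let $N_\tau\coloneqq\ell_H=4K^H5^\tau$. Let $Z_\tau$ be the cylinder of the word $u_{i-1}\mathtt1^r\mathtt0\,\mathtt2^\tau$. It contains $y$.

\emph{Step 1: $Z_\tau$ is small.}
By Lemma \ref{lem:code}(b), a given site of stage $i$ is flagged with conditional probability $1/q$. A site of a later stage requires a run of $n_{i+1}$ digits $2$. Ignoring the prefix $u_{i-1}$, we get
\begin{equation}\label{eq:small}
\mu(Z_\tau)\le5^{-r-1-\tau}\Big(1+\frac{(1+\epsilon)^r}q\Big)+5^{-n_{i+1}}\le5^{-r-\tau}.
\end{equation}

\emph{Step 2: some code vanishes on a long interval.}
Cut $[0,N_\tau)$ into $K^H$ intervals of length $\ell_0$. Independently, each has $0$-cuts in its first and last quarter and none in its middle half with probability at least $2c_1$, where $c_1=c_1(\lambda)>0$. In that case it contains a $0$-cell of length at least $2\cdot5^\tau$. Call such cells long.

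Let $\mathcal G_\tau$ be the event that $[0,N_\tau)$ contains at least $c_1K^H$ long cells and that all $0$-slots in it have value $0$. Recall that $K^H\le C_i(\log n_i)^A$, where $C_i$ does not depend on $n_i$, and that $\delta A=1/2$. Chebyshev's inequality and Lemma \ref{lem:code}(c) give, for large $n_i$,
\[
\mathbb P(\mathcal G_\tau)\ge\tfrac45\,q^{-K^{\delta H}}\ge\exp\big(-C_i'\sqrt{\log n_i}\big)\ge n_i^{-1/2}.
\]
These $n_i+1$ events are independent. So one of them occurs with probability at least $1-e^{-\sqrt{n_i}}$.

\emph{Step 3: $\mathcal G_\tau$ forces many visits to $Z_\tau$.}
Condition on an $\omega\in\mathcal G_\tau$ and reveal the digits from right to left. The skeleton inside a long cell is i.i.d., given the digits to the right of the cell. By the second moment method, the word $\mathtt0\,\mathtt2^\tau\mathtt{02}$ occurs in the right half of the cell with probability at least an absolute constant $c_2>0$. Such an occurrence is a site, since $\psi=1$ there.

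In that case the rightmost site of type $\tau$ in the cell lies in its right half and is flagged. It is the first such site to be revealed. By \eqref{eq:cond}, the digits to its left spell $u_{i-1}\mathtt1^r$ with conditional probability at least $\pi_i$. These digits lie inside the cell if $n_i$ is large.

Put $c_0\coloneqq c_1c_2$. The number of visits to $Z_\tau$ in $[0,N_\tau)$ thus dominates a binomial variable with mean at least $c_0\pi_iK^H\ge4B$. It is at least $2B$ with conditional probability at least $1-1/B$.

Choose the $n_i$ so large that $\sum_i(e^{-\sqrt{n_i}}+1/B_i)<\infty$. Then, a.s.\ for every large $i$, there is a type $\tau$ of stage $i$ with at least $2B$ visits to $Z_\tau$ before time $N\coloneqq N_\tau$.

\emph{Step 4: conclusion.}
For large $n_i$ we have $2^{-A}B\le b_N\le B$. So at least $B$ of these visits survive the trimming, and \eqref{eq:small} gives
\[
\Sn_N^{b_N}\chi\ge B\,5^{(r+\tau)/\alpha}.
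\]
By minimality of $H$ we have $N/B\le C5^\tau/\pi_i\le C5^{r+\tau}/i$, with $C$ independent of $i$. Since $a(x)=(2x)^{1/\alpha}$, this gives $d_N\le CB(5^{r+\tau}/i)^{1/\alpha}$. Therefore $\Sn_N^{b_N}\chi/d_N\ge c\,i^{1/\alpha}$, which tends to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
\begin{proof}[Proof of Theorem \ref{thm:D}]
We return to the notation of Section \ref{sec:red}. We claim that for every $r\in\N$ there is $C$ such that, for all large $t$ and $i$ and all $n$,
\begin{equation}\label{eq:mom}
\mu(N_n(t)\ge i)\le C(ns/i)^r.
\end{equation}
Suppose first that $ns\le1$. Put $m\coloneqq\lfloor i^{\beta/3}\rfloor$ and $\ell\coloneqq\lceil Cm\sigma\rceil$. Here $C$ is so large that Lemma \ref{lem:dec} applies to $w'=w_{t/(1+\epsilon)}$ with an error of at most $s^m$. Consecutive visits are more than $c\log t$ apart. So among $i$ visits there are at least $i/(C'm)$ which are at least $\ell$ apart. For large $i$, Lemma \ref{lem:ramsey} yields a sparse set of $m$ of these. Hence
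\[
\mu(N_n(t)\ge i)\le2(3ns)^m/m!,
\]
which implies \eqref{eq:mom}. It also shows that every moment of $N_n(t)$ is bounded uniformly for $ns\le1$. If $ns>1$, cut $[0,n)$ into $O(ns)$ intervals of length at most $1/s$. By Minkowski's inequality $N_n(t)$ has $\mathcal L^r$ norm $O(ns)$, and \eqref{eq:mom} follows again.

Let $i$ and $n/i$ be large. By \eqref{eq:mom} and Potter's bounds,
\[
\mu\big(\chi_{n,i}>u\,a(n/i)\big)\le Cu^{-\alpha r/2}\qquad\text{for }u\ge1.
\]
Taking $r$ large, we see that the ratios $\chi_{n,i}/a(n/i)$ are bounded in $\mathcal L^{2p}$. By \eqref{eq:var} and Chebyshev's inequality they tend to $1$ in probability as $i\to\infty$ and $n/i\to\infty$. They therefore tend to $1$ in $\mathcal L^p$, where we may assume $p\ge1$.

Given $\epsilon>0$, there is thus $\delta>0$ such that, for large $n$ and $b_n<i\le\delta n$, the $\mathcal L^p$ norm of $\chi_{n,i}-a(n/i)$ is at most $\epsilon\,a(n/i)$. By monotonicity in $i$, the sum of the terms with $i>\delta n$ has $\mathcal L^p$ norm $O(n)$. Minkowski's inequality and \eqref{eq:kar} complete the proof.
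\end{proof}

\begin{thebibliography}{99}
\bibitem{Aa} J.~Aaronson, \emph{On the ergodic theory of non-integrable functions and infinite measure spaces}, Israel J. Math. 27 (1977).
\bibitem{AN} J.~Aaronson and H.~Nakada, \emph{Trimmed sums for non-negative, mixing stationary processes}, Stochastic Process. Appl. 104 (2003).
\bibitem{AL} M.~Auer and S.~Liu, \emph{Trimmed strong laws and distributional limits for exponentially mixing systems}, arXiv:2601.08126.
\bibitem{AS} M.~Auer and T.~I.~Schindler, \emph{Trimmed ergodic sums for non-integrable functions with power singularities over irrational rotations}, arXiv:2503.22242.
\bibitem{BLMN} Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor, \emph{On metric Ramsey-type phenomena}, Ann. of Math. 162 (2005).
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BDV} C.~Bonatti, L.~J.~D\'iaz and M.~Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.
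\bibitem{BP} R.~C.~Bradley and A.~R.~Pruss, \emph{A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem}, Stochastic Process. Appl. 119 (2009).
\bibitem{DV} H.~G.~Diamond and J.~D.~Vaaler, \emph{Estimates for partial sums of continued fraction partial quotients}, Pacific J. Math. 122 (1986).
\bibitem{Do} D.~Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{DFL} D.~Dolgopyat, B.~Fayad and S.~Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022).
\bibitem{Ha} E.~Haeusler, \emph{A nonstandard law of the iterated logarithm for trimmed sums}, Ann. Probab. 21 (1993).
\bibitem{HM} E.~Haeusler and D.~M.~Mason, \emph{Laws of the iterated logarithm for sums of the middle portion of the sample}, Math. Proc. Cambridge Philos. Soc. 101 (1987).
\bibitem{KS1} M.~Kesseb\"ohmer and T.~Schindler, \emph{Strong laws of large numbers for intermediately trimmed Birkhoff sums of observables with infinite mean}, Stochastic Process. Appl. 129 (2019).
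\bibitem{KS2} M.~Kesseb\"ohmer and T.~Schindler, \emph{Intermediately trimmed strong laws for Birkhoff sums on subshifts of finite type}, arXiv:1901.04478.
\bibitem{KS3} M.~Kesseb\"ohmer and T.~Schindler, \emph{Mean convergence for intermediately trimmed Birkhoff sums of observables with regularly varying tails}, arXiv:1903.09337.
\bibitem{Le} F.~Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A 287 (1978).
\bibitem{MPR} F.~Merlev\`ede, M.~Peligrad and E.~Rio, \emph{Bernstein inequality and moderate deviations under strong mixing conditions}, in: High Dimensional Probability V, IMS Collections 5, 2009.
\bibitem{Mo} T.~Mori, \emph{Stability for sums of i.i.d.\ random variables when extreme terms are excluded}, Z. Wahrsch. Verw. Gebiete 40 (1977).
\bibitem{PS} Ya.~B.~Pesin and Ya.~G.~Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982).
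\bibitem{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, \emph{H\"older foliations, revisited}, J. Mod. Dyn. 6 (2012).
\bibitem{Qu} A.~N.~Quas, \emph{Non-ergodicity for $C^1$ expanding maps and $g$-measures}, Ergodic Theory Dynam. Systems 16 (1996).
\bibitem{Zw} R.~Zweim\"uller, \emph{Hitting times and positions in rare events}, arXiv:1810.10381.
\end{thebibliography}

\end{document}
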